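# Schauder estimates for Kolmogorov equations with Hölder coefficients of superlinear growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global Schauder estimates for $\partial_tu=\operatorname{Tr}(QD^2u)+\langle b,Du\rangle+cu+g$ on $\mathbb R^N$. The coefficients are measurable in time and locally Hölder continuous in space, and all of them may grow superlinearly. Our structure condition involves no derivatives of the coefficients, and the constant does not depend on $N$. The result strictly contains both Lorenzi's theorem, which needs three derivatives, and the Krylov–Priola theorem for the Cauchy problem, which needs bounded diffusion and at most linear growth. We also prove that the condition is necessary for several classes of autonomous operators.

## 1. Introduction

Fix $\theta\in(0,1)$ and $0<T<\infty$. We study

$$\partial_tu=Au+g\ \text{ in }(0,T)\times\mathbb R^N,\qquad u(0)=f,\tag{1}$$

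where $A=A(t)=\operatorname{Tr}(Q(t,x)D^2)+\langle b(t,x),D\rangle+c(t,x)$. We ask when the following estimate holds:

$$\sup_t\|u(t)\|_{C_b^{2+\theta}}\le C\Big(\|f\|_{C_b^{2+\theta}}+\sup_t\|g(t)\|_{C_b^\theta}\Big).\tag{2}$$

### Known results

To our knowledge, the best results on (2) for nondegenerate nonautonomous equations with unbounded coefficients are the following two.

**Lorenzi [11]**, following the autonomous theory of [2, 5, 12], allows superlinear growth. He assumes that the coefficients are $C^{3+\delta}_{\rm loc}$ in $x$, that $c$ is bounded above, that a Lyapunov function exists, and that

$$\begin{gathered}Q\ge\tilde\nu I,\quad |DQ|\le C\tilde\nu,\quad\langle Db\,\xi,\xi\rangle\le d|\xi|^2,\quad |D^2b|,|D^3b|\le R,\\ |Dc|,|D^2c|,|D^3c|\le\varrho,\qquad d+L_1R+L_2\varrho^2\le L_3\tilde\nu .\end{gathered}\tag{3}$$

Here $\tilde\nu\ge\nu_0>0$, $\varrho\ge\varrho_0>0$, $d$ and $R$ are functions of $(t,x)$, and the $L_i$ are positive constants. He also bounds $D^2Q$ (from one side), $D^3Q$, $Qx$, $\operatorname{Tr}Q$ and $\langle b,x\rangle$ in terms of $\tilde\nu$.

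**Krylov and Priola [9]** need no derivatives. They assume that $Q$ is bounded and uniformly elliptic, and that the $C^\theta$ seminorms of $Q,b,c$ on unit balls are uniformly bounded. Thus $b$ and $c$ grow at most linearly.

Neither theorem applies to $\operatorname{Tr}(a(t,x)D^2)-|x|^2\langle x,D\rangle$ when $a$ is merely Hölder continuous in $x$.

Among later works, Angiuli, Ferrari and Lorenzi [1] treat autonomous systems, again with $C^{3+\delta}_{\rm loc}$ coefficients. Palczewski [7] treats polynomially weighted spaces. Xia, Xie and Zhang [16] allow locally Hölder coefficients, but their bounds grow with the local norms of the coefficients and so do not give (2).

### What is new

1. We prove (2) under one condition, (S) below, that allows Hölder regularity and superlinear growth together. It is strictly weaker than the hypotheses of [11] and those of [9].
2. The constant is independent of the dimension and of any upper bound on $Q$. Existence needs no Lyapunov function.
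3. The condition characterizes (2) for Schrödinger operators with $c\le0$. It also characterizes the validity of (2), uniformly under addition of constant drifts, for all one-dimensional drifts and for a class of dissipative drifts in every dimension. These converse results concern autonomous operators with bounded, uniformly elliptic, Hölder diffusion.

The proof applies the maximum principle to the third Legendre moment of $u$ along line segments. Proving Schauder estimates by a maximum principle in additional variables goes back to Brandt [3]. Doubling of variables with one-sided conditions on the drift is familiar for first-order estimates [6, 13, 14]. Dimension-free Schauder estimates in other settings appear in [4, 10].

## 2. Results

We use the Euclidean norm for vectors, operator norms for derivatives, and the **trace norm** for $Q$ and its increments. These choices matter only for independence of $N$. Put $\langle x\rangle=(1+|x|^2)^{1/2}$ and

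$$\|w\|_{C^2}=\|w\|_\infty+\|Dw\|_\infty+\|D^2w\|_\infty,\qquad \|w\|_{2+\theta}=\|w\|_{C^2}+[D^2w]_\theta .$$

The usual interpolation inequalities [8, Chapter 3] hold with constants independent of $N$, as one sees by restricting to lines.

**Standing assumptions.** The functions $Q,b,c,g$ are measurable in $t$. On each ball they are bounded in $C^\theta$, uniformly in $t$. The matrix $Q$ is symmetric with least eigenvalue $\nu=\nu(t,x)\ge0$, and $c\le0$. The case $c\le c_0$ reduces to this one by considering $e^{-c_0t}u$.

A *solution* of (1) is a function $u$ such that $u,Du,D^2u$ are continuous on $[0,T]\times\mathbb R^N$ and

$$u(t,x)=f(x)+\int_0^t(Au+g)(s,x)\,ds\quad\text{for all }(t,x).$$

It is a classical solution if the coefficients and $g$ are continuous.

For a function $\phi$ and given $(t,x,h)$, let

$$E_j(\phi)=\inf_{\deg\pi\le j}\ \sup_{|s|\le1}|\phi(t,x+sh)-\pi(s)|$$

be the error of best polynomial approximation on the segment $[x-h,x+h]$. Set

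$$\alpha=2+\theta,\qquad\gamma=12-\alpha(\alpha+1)=(1-\theta)(6+\theta),\qquad\varepsilon=4^{-1/\theta}/1600 .$$

Define the following functions of $(t,x,h)$:

$$\begin{aligned}v&=\tfrac12\big(b(t,x+h)-b(t,x-h)\big),\\ \Gamma&=\gamma\,\nu(t,x)-\alpha\langle v,h\rangle+|c(t,x)|\,|h|^2,\\ \mathcal E&=E_2(Q)+E_2(b)+|h|E_1(b)+E_2(c)+|h|E_1(c)+|h|^2E_0(c).\end{aligned}$$

The quantity $\Gamma$ adds up the damping at scale $h$ caused by diffusion, contraction and killing.

**Condition (S).** There are $K>0$ and $r\in(0,1]$ such that, for all $t,x$ and $0<|h|\le r$,

$$E_0(Q)\le\varepsilon\,\Gamma,\qquad\mathcal E\le K|h|^\theta\,\Gamma .$$

In particular, (S) implies $\Gamma\ge0$. For uniqueness we use the usual Lyapunov condition.

**Condition (L).** There are $\lambda\ge0$ and $\varphi\in C^2(\mathbb R^N)$ with $\varphi\ge1$, $\varphi(x)\to\infty$ as $|x|\to\infty$, and $A\varphi\le\lambda\varphi$.

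**Theorem 1.** *Assume (S). Let $f\in C_b^{2+\theta}$, and suppose that for some constants $G_i\ge0$*

$$|g|\le G_0|c|+G_1,\qquad E_2(g)\le G_2|h|^\theta\Gamma\quad(0<|h|\le r).\tag{4}$$

*Then (1) has a solution with*

$$\sup_{t\le T}\|u(t)\|_{2+\theta}\le C(\theta,K,r)\big(\|f\|_{2+\theta}+G_0+TG_1+G_2\big).$$

*If (L) holds, it is the only bounded solution.*

If $\Gamma\ge\Gamma_0>0$ for $0<|h|\le r$, take $G_0=0$, $G_1=\sup|g|$ and $G_2=\Gamma_0^{-1}\sup_t[g(t)]_\theta$. This gives (2).

The next statement gives hypotheses that are easy to check.

**Theorem 2.** *Suppose $\nu\ge\nu_0>0$, $b=b^0+b^1$ and $c=c^0+c^1$, where $b^1,c^1$ are $C^{2+\theta}_{\rm loc}$ in $x$. Suppose there are a constant $L$ and a function $\mu\ge0$ such that at every $(t,x)$, with $B=B(x,1)$ and $m=(\nu+\mu+|c|)(t,x)$,*

$$\begin{aligned}&[Q]_{C^\theta(B)}+[b^0]_{C^\theta(B)}+[c^0]_{C^\theta(B)}\le L\nu(t,x),\\&\langle Db^1(t,x)\xi,\xi\rangle\le(L\nu-\mu)(t,x)\,|\xi|^2\quad(\xi\in\mathbb R^N),\\&\|D^2b^1\|_{C^\theta(B)}+\|Dc^1\|_{C^{1+\theta}(B)}\le Lm .\end{aligned}\tag{5}$$

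*Then (S) holds with $K,r$ depending only on $\theta,L$. Hence (2) holds with $C=C(\theta,L,\nu_0,T)$.*

*The hypotheses of [9] imply (5) and (L), and so do those of [11]. In the latter case, (3) alone implies (5).*

For example, Theorem 2 applies to

$$\langle x\rangle^p\operatorname{Tr}(a(t,x)D^2)+\big\langle\langle x\rangle^p\beta(t,x)-\langle x\rangle^\ell x,\,D\big\rangle-\langle x\rangle^k$$

for all $p,\ell,k\ge0$, whenever $a(t),\beta(t)$ are bounded in $C_b^\theta$ and $a\ge\nu_0I$. Take $b^1=-\langle x\rangle^\ell x$, $c^1=c$ and $\mu=\langle x\rangle^\ell$. Condition (L) holds with $\varphi=\langle x\rangle^2$ if $p<\ell+1$.

For the converse, consider autonomous coefficients and put

$$\omega(x,\rho)=\sup_{|y-x|\le\rho}|b(y)-b(x)|.$$

**Condition (D).** There are $L,\delta,r_1>0$ such that

$$\langle b(x+h)-b(x-h),h\rangle\le|h|\big(L-\delta\,\omega(x,|h|)\big)\quad\text{for all }x\text{ and }|h|\le r_1 .$$

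This holds for $b=0$. It also holds for $b=-\langle x\rangle^\ell x+b^0$, where $\ell\ge0$ and $b^0$ has uniformly bounded oscillation on unit balls.

**Theorem 3.** *Let the coefficients be independent of $t$, with $Q\in C_b^\theta$ and $\nu\ge\nu_0>0$, and let $T=1$. Assume either (D), or that $N=1$ and $c=0$. Write $A_a=A-\langle a,D\rangle$ for $a\in\mathbb R^N$. The following are equivalent.*

1. *Condition (S) holds, with $\inf_{x,\,0<|h|\le r}\Gamma>0$.*
2. *There is $C$ such that, for all $a\in\mathbb R^N$ and all data for which the right side of (2) is finite, problem (1) for $A_a$ has a solution satisfying (2).*
3. *Statement 2 holds for $g=0$ and $a\in b(\mathbb R^N)$.*

For $b=0$, statement 3 involves only $A$ itself. In general, uniformity in $a$ is the feature emphasized in [9]: the Schauder constant does not depend on the size of the drift.

## 3. The Legendre moment

Let $P(s)=\frac12(5s^3-3s)$ be the third Legendre polynomial, and define

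$$\mathcal Fw(x,h)=\int_{-1}^1w(x+sh)P(s)\,ds .$$

The polynomial $P$ is orthogonal to quadratics, and $\int_{-1}^1|P|\le(4/7)^{1/2}<1$. Hence

$$\Big|\int_{-1}^1s^j\phi(x+sh)P(s)\,ds\Big|\le E_{2-j}(\phi),\qquad j=0,1.\tag{6}$$

In particular, $|\mathcal Fw|\le\|w\|_\infty$ and $|\mathcal Fw|\le[D^2w]_\theta|h|^\alpha$.

**Lemma 4.** *If $w\in C^2$ and $F=\mathcal Fw$, then*

$$D_x^2F[h,h]=D_h^2F[h,h]+2\langle h,D_hF\rangle-12F .$$

*Proof.* Let $\psi(s)=w(x+sh)$. Legendre's equation is $((1-s^2)P')'=-12P$. Two integrations by parts give

$$\int_{-1}^1(\psi''-s^2\psi''-2s\psi')P\,ds=-12F.$$

The three terms on the left are $D_x^2F[h,h]$, $-D_h^2F[h,h]$ and $-2\langle h,D_hF\rangle$. ∎

The next proof uses a mollification argument of the kind found in Trudinger [15].

**Lemma 5.** *If $w\in C_b^{2+\theta}$ and $|\mathcal Fw(x,h)|\le M|h|^\alpha$ for all $x,h$, then $[D^2w]_\theta\le\Lambda M$, where $\Lambda=400\cdot4^{1/\theta}=1/(4\varepsilon)$.*

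*Proof.* Mollification preserves the hypothesis, so we may assume that $w$ is smooth with bounded derivatives. Put $H=[D^2w]_\theta$ and

$$S_hw(x)=\frac{35}{32}\int_{-1}^1w(x+sh)(1-s^2)^3\,ds.$$

The operators $S_h$ are convolutions with probability measures. Write $\partial_h=\langle h,D\rangle$. Rodrigues' formula $P=\frac1{48}\frac{d^3}{ds^3}(s^2-1)^3$ gives

$$\partial_h^3S_hw=\tfrac{105}2\,\mathcal Fw(\cdot,h).$$

Fix unit vectors $e,\xi$ and $\rho>0$, and let $S=S_{\rho(\xi+e)}S_{\rho(\xi-e)}S_{\rho\xi}$. The identity

$$6\,\partial_\xi\partial_e^2=\partial_{\xi+e}^3+\partial_{\xi-e}^3-2\partial_\xi^3$$

and the bound $|\xi\pm e|^\alpha\le8$ give $\|\partial_\xi\partial_e^2Sw\|_\infty\le160M\rho^{\theta-1}$. The kernel of $S$ is supported in the ball of radius $5\rho$, so $\|\partial_e^2(w-Sw)\|_\infty\le(5\rho)^\theta H$.

For $d>0$, choose $\rho=4^{-1/\theta}d/5$. Then

$$|\partial_e^2w(x+d\xi)-\partial_e^2w(x)|\le2(5\rho)^\theta H+160M\rho^{\theta-1}d\le\big(\tfrac12H+200\cdot4^{1/\theta}M\big)d^\theta .$$

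Divide by $d^\theta$, take the supremum over $x,d,\xi,e$, and absorb $H/2$. ∎

**Lemma 6.** *Let $w\in C_b^{2+\theta}$ and $F=\mathcal Fw$. At any fixed time,*

$$\mathcal F(Aw)=\operatorname{Tr}(Q(x)D_x^2F)+\langle b(x),D_xF\rangle+\langle v,D_hF\rangle+c(x)F+\mathcal R,$$

*where $|\mathcal R|\le3\mathcal E\|w\|_{C^2}+2E_0(Q)|h|^\theta[D^2w]_\theta$.*

*Proof.* Put

$$\tilde Q(s)=Q(x+sh)-Q(x),\quad\tilde b(s)=b(x+sh)-b(x)-sv,\quad\tilde c(s)=c(x+sh)-c(x).$$

Then

$$\mathcal R=\int_{-1}^1\Big(\operatorname{Tr}(\tilde QD^2w)+\langle\tilde b,Dw\rangle+\tilde c\,w\Big)P\,ds,$$

with $w$ and its derivatives evaluated at $x+sh$. We have $|\tilde Q|\le2E_0(Q)$ and $|\tilde c|\le2E_0(c)$. Subtracting an affine function of $s$ from $b(x+sh)$ does not change $\tilde b$, so $|\tilde b|\le3E_1(b)$.

In the three terms, replace $D^2w$, $Dw$ and $w$ by $D^2w(x)$, $Dw(x)$ and $w(x)+s\langle Dw(x),h\rangle$, respectively. Use (6) for the resulting integrals and Taylor's formula for the errors. The three terms are then bounded by

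$$\begin{gathered}E_2(Q)\|D^2w\|_\infty+2E_0(Q)|h|^\theta[D^2w]_\theta,\\E_2(b)\|Dw\|_\infty+3|h|E_1(b)\|D^2w\|_\infty,\\E_2(c)\|w\|_\infty+|h|E_1(c)\|Dw\|_\infty+|h|^2E_0(c)\|D^2w\|_\infty .\end{gathered}$$

Adding these bounds proves the lemma. ∎

## 4. Two maximum principles

The first is standard.

**Lemma 7.** *Assume (L) and $|g|\le G_0|c|+G_1$. Every bounded solution satisfies $|u|\le\|f\|_\infty+G_0+tG_1$. In particular, bounded solutions are unique.*

*Proof.* For $\delta>0$ let

$$z=u-(\|f\|_\infty+G_0+tG_1)-\delta e^{(\lambda+1)t}\varphi.$$

For each $x$, we have $\partial_tz\le Az-\delta$ for almost every $t$.

If $z$ is positive somewhere, it has a positive maximum at some $(t_0,x_0)$ with $t_0>0$. Then $(A(t)z(t_0))(x_0)\le0$ for every $t$. The coefficients are locally bounded and $z,Dz,D^2z$ are continuous. Hence $\partial_tz(t,x_0)\le-\delta/2$ for almost every $t<t_0$ near $t_0$, which contradicts maximality.

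Let $\delta\to0$, and repeat the argument for $-u$. ∎

The second is the core of the paper. Its boundedness assumptions are only qualitative.

**Proposition 8.** *Suppose that $Q,b,c,g$ are bounded, and that (S) and the second inequality in (4) hold. If $u$ is a solution with $\sup_t\|u(t)\|_{2+\theta}<\infty$, then*

$$\sup_t\|u(t)\|_{2+\theta}\le C(\theta,K,r)\big([D^2f]_\theta+\sup|u|+G_2\big).$$

*Proof.* Put $U_0=\sup|u|$, $U_2=\sup_t\|u(t)\|_{C^2}$, $H=\sup_t[D^2u(t)]_\theta$, and

$$M=[D^2f]_\theta+r^{-\alpha}U_0+G_2+3KU_2+2\varepsilon H .$$

Let $F(t,x,h)=\mathcal F(u(t))(x,h)$. We claim that

$$|F(t,x,h)|\le M|h|^\alpha\quad\text{for all }t,x,h.\tag{7}$$

This holds if $t=0$, if $h=0$, or if $|h|\ge r$. Since $F$ is odd in $h$, it suffices to prove the upper bound.

Suppose that bound fails. Let $\lambda=1+\sup(\operatorname{Tr}Q+|b|)$ and $p(t,x)=\delta e^{\lambda t}\langle x\rangle$. For small $\delta>0$, the function

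$$\Phi=F-M|h|^\alpha-p$$

attains a positive maximum at a point $(t_0,x,h)$ with $t_0>0$ and $0<|h|<r$. Write $p_0=p(t_0,x)$. At this point,

$$\begin{gathered}F\ge M|h|^\alpha,\qquad|D_xF|\le p_0,\qquad D_x^2F\le p_0I,\\D_hF=\alpha M|h|^\theta h,\qquad D_h^2F[h,h]\le\alpha(\alpha-1)M|h|^\alpha .\end{gathered}$$

With $e=h/|h|$, Lemma 4 gives

$$D_x^2F[e,e]\le\big(\alpha(\alpha+1)-12\big)M|h|^\theta=-\gamma M|h|^\theta .$$

Keep $F$ and its derivatives at $(t_0,x,h)$, but evaluate the coefficients and $\Gamma$ at an arbitrary time $t$. Since $Q-\nu\,e\otimes e\ge0$,

$$\operatorname{Tr}(QD_x^2F)\le-\gamma\nu M|h|^\theta+p_0\operatorname{Tr}Q .$$

Using also $c\le0$, we obtain

$$\operatorname{Tr}(QD_x^2F)+\langle b,D_xF\rangle+\langle v,D_hF\rangle+cF\le-M|h|^\theta\Gamma+(\lambda-1)p_0 .$$

By Lemma 6, (6), (S) and (4), for every $t$,

$$\begin{aligned}\mathcal F\big(A(t)u(t_0)+g(t)\big)(x,h)&\le(-M+3KU_2+2\varepsilon H+G_2)|h|^\theta\Gamma+(\lambda-1)p_0\\&\le(\lambda-1)p_0 .\end{aligned}$$

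As $t\to t_0$, the function $A(t)(u(t)-u(t_0))$ tends to zero uniformly on $[x-h,x+h]$. Hence, for almost every $t<t_0$ near $t_0$,

$$\partial_t\Phi(t,x,h)=\mathcal F\big(A(t)u(t)+g(t)\big)(x,h)-\lambda p(t,x)\le-p_0/2 .$$

Since $\Phi(\cdot,x,h)$ is Lipschitz, this contradicts maximality and proves (7).

Lemma 5 now gives $H\le\Lambda M$. Since $2\varepsilon\Lambda=\frac12$,

$$H\le2\Lambda\big([D^2f]_\theta+r^{-\alpha}U_0+G_2+3KU_2\big).$$

The interpolation inequality $U_2\le\sigma H+C(\sigma,\theta)U_0$, with $\sigma=1/(12K\Lambda)$, completes the proof. ∎

## 5. Proof of Theorem 1

We approximate $A$ by operators with bounded coefficients that satisfy (S) uniformly. The errors caused by cutting off are absorbed by a large potential. Choosing that potential requires a growth bound.

**Lemma 9.** *Under (S), there are $k=k(\theta,K,r)$ and $C_*<\infty$ such that $|Q|+|b|+|c|\le C_*e^{k|x|}$.*

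*Proof.* Choose $\rho=\rho(\theta,K,r)\in(0,r]$ with $2\varepsilon+4K\rho^\theta\le\frac13$. Fix $t$, $|h|=\rho$ and $|x_0|\le\rho$. Put $x_j=x_0+jh$ and

$$d_j=\rho|b(x_j)-b(x_{j-1})|,\qquad Y_j=|Q(x_j)|+d_j+\rho^2|c(x_j)| .$$

At $(t,x_j,h)$ we have $\Gamma\le6Y_j+\frac32Y_{j+1}$. Evaluating the errors $E_i$ at the same point gives

$$Y_{j+1}\le Y_j+2E_0(Q)+4\rho E_1(b)+2\rho^2E_0(c)\le Y_j+\tfrac13\Gamma\le3Y_j+\tfrac12Y_{j+1}.$$

Thus $Y_j\le6^jY_0$. Also $|b(x_j)|\le|b(x_0)|+\rho^{-1}\sum_{i=1}^jY_i$. The quantities $Y_0$ and $|b(x_0)|$ are bounded uniformly in $t,x_0,h$.

Every $x$ is of the form $x_j$ with $j\le|x|/\rho$. So $k=\rho^{-1}\log6$ works. ∎

By (4), we may enlarge $C_*$ so that also $|g|\le C_*e^{k|x|}$.

**Step 1: the approximating operators.** Let $\ell=4(k+1)/(1-\theta)$ and $\sigma(z)=(1+e^{-z})^{-1}$. Define

$$\eta_n(x)=\min\{1,(n+1-|x|)^+\},\qquad W_n(x)=e^{\ell n/2}\,\sigma\big(\ell(\langle x\rangle-n+1)\big),$$

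$$A_n=\eta_nA+\tfrac1n\Delta-W_n,\qquad g_n=\eta_ng .$$

Each $W_n$ is bounded, Lipschitz, and bounded below by a positive constant. Moreover, $W_n\to0$ locally uniformly, and $W_n\ge\frac12e^{\ell n/2}$ for $|x|\ge n-1$.

We have $|\sigma^{(j)}|\le\sigma$ for $j\le3$. The derivatives of $\langle x\rangle$ of orders one to three in unit directions are bounded by an absolute constant. It follows that $|\partial_e^jW_n|\le C(\ell)W_n$ for $j\le3$ and $|e|=1$, and that $W_n(y)\le e^\ell W_n(x)$ for $|y-x|\le1$. Put

$$\Theta_n=\gamma/n+|h|^2W_n(x).$$

Taylor's formula gives, for $|h|\le1$ and a constant $C_\ell$ depending only on $\ell$,

$$E_2(W_n)+|h|E_1(W_n)+|h|^2E_0(W_n)\le C_\ell|h|^3W_n(x)\le C_\ell|h|^\theta\Theta_n.\tag{8}$$

**Step 2: $A_n$ satisfies (S).** We claim that there are numbers $\delta_n\to0$ such that, for $\phi\in\{Q,b,c,g\}$ and $|h|\le1$,

$$\sup_{|s|\le1}\big|(\eta_n(x+sh)-\eta_n(x))\,\phi(t,x+sh)\big|\le\delta_n|h|^\theta\Theta_n.\tag{9}$$

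The left side vanishes unless $n-1\le|x|\le n+2$. In that region it is at most $C_*e^{k(n+3)}|h|$, whereas

$$\Theta_n\ge(\gamma/n)^{\frac{1+\theta}2}\big(\tfrac12|h|^2e^{\ell n/2}\big)^{\frac{1-\theta}2}\ge C(\theta)^{-1}n^{-1}e^{(k+1)n}|h|^{1-\theta}.$$

This proves (9). Consequently,

$$E_j(\eta_n\phi)\le\eta_n(x)E_j(\phi)+\delta_n|h|^\theta\Theta_n .$$

Let $Q_n,\Gamma_n,\mathcal E_n$ be the quantities associated with $A_n$. The least eigenvalue of $Q_n$ is $\eta_n\nu+1/n$. For large $n$ and $0<|h|\le r$, inequalities (8) and (9) give

$$\begin{aligned}\Gamma_n&\ge\eta_n(x)\Gamma+(1-3\delta_n)\Theta_n\ge\eta_n(x)\Gamma+\tfrac12\Theta_n,\\E_0(Q_n)&\le\varepsilon\eta_n(x)\Gamma+\delta_n\Theta_n\le\varepsilon\Gamma_n,\\\mathcal E_n&\le\eta_n(x)\mathcal E+(6\delta_n+C_\ell)|h|^\theta\Theta_n\le K'|h|^\theta\Gamma_n,\\E_2(g_n)&\le(G_2+2\delta_n)|h|^\theta\Gamma_n .\end{aligned}$$

Here $K'=K+2C_\ell+1$ depends only on $\theta,K,r$. The constant $C_*$ affects only how large $n$ must be. The first inequality in (4) also holds for $g_n$ and $A_n$, with the same $G_0,G_1$.

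**Step 3: passage to the limit.** We use the following known fact, a special case of [9, Theorem 2.8] after reversing time:

> Suppose that the coefficients and the source are measurable in $t$ and bounded in $C_b^\theta$ uniformly in $t$, that the diffusion is uniformly elliptic, and that the zeroth-order coefficient is at most a negative constant. Then for every $f\in C_b^{2+\theta}$, problem (1) has a solution with $\sup_t\|u(t)\|_{2+\theta}<\infty$.

Joint continuity of $Du$ and $D^2u$ follows from that of $u$ by interpolation.

Let $u_n$ be this solution for $A_n,g_n,f$. The operator $A_n$ satisfies (L) with $\varphi=\langle x\rangle$. Lemma 7 and Proposition 8 give

$$\sup_t\|u_n(t)\|_{2+\theta}\le C(\theta,K,r)\big(\|f\|_{2+\theta}+G_0+TG_1+G_2+2\delta_n\big).$$

By the equation, the $u_n$ are Lipschitz in $t$ on each ball, uniformly in $n$. The Arzelà–Ascoli theorem and interpolation give a subsequence along which $u_n,Du_n,D^2u_n$ converge locally uniformly. The coefficients of $A_n$ and the sources $g_n$ converge locally uniformly to those of (1).

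The limit therefore solves (1) and satisfies the stated estimate. Uniqueness follows from Lemma 7. ∎

**Corollary 10.** *Assume (S), with $\Gamma\ge\Gamma_0>0$ for $0<|h|\le r$. The following hold with $C=C(\theta,K,r,\Gamma_0)$.*

*(a) If $A$ is autonomous, $\lambda>0$ and $g\in C_b^\theta$, then $\lambda w-Aw=g$ has a solution with $\|w\|_{2+\theta}\le C(\lambda^{-1}\|g\|_\infty+[g]_\theta)$.*

*(b) If (L) holds and $g=0$, the solution in Theorem 1 satisfies $\|u(t)\|_{2+\theta}\le Ct^{-1-\theta/2}\|f\|_\infty$ for $0<t\le\min\{1,T\}$.*

*Proof.* (a) The operator $A-\lambda$ satisfies (S) with the same constants. Apply Theorem 1 to it with $f=0$, $G_0=\|g\|_\infty/\lambda$ and $G_1=0$. The resulting bound is independent of $T$. The averages $w_T=T^{-1}\int_0^Tu\,dt$ satisfy $(\lambda-A)w_T=g-u(T)/T$. Let $T\to\infty$ along a subsequence for which $w_T$ converges in $C^2_{\rm loc}$.

(b) We may assume $T\le1$. The function $z=t^{\alpha/2}u$ solves (1) with zero initial value and source $\frac\alpha2t^{\theta/2}u$. Let $X=\sup_t\|z(t)\|_{2+\theta}$, which is finite. By interpolation, the $C_b^\theta$ norm of the source is at most $C\|f\|_\infty^{1-\theta/\alpha}X^{\theta/\alpha}$. Theorem 1 and uniqueness give $X\le C\|f\|_\infty^{1-\theta/\alpha}X^{\theta/\alpha}$, which proves (b). ∎

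## 6. Proof of Theorem 2

Write $\rho=|h|\le1$ and $\kappa=\frac14\min\{\gamma,1\}$. By (5) and Taylor's formula,

$$\langle v,h\rangle\le L\nu\rho^{1+\theta}+(L\nu-\mu)\rho^2+Lm\rho^3 .$$

Therefore, if $6L\rho\le\kappa$,

$$\Gamma\ge\gamma\nu+(\mu+|c|)\rho^2-6L\rho(\nu+m\rho^2)\ge\kappa(\nu+m\rho^2).\tag{10}$$

Approximate $Q,b^0,c^0$ by constants and $b^1,c^1$ by their Taylor polynomials. This gives

$$E_0(Q)\le L\nu\rho^\theta,\qquad\mathcal E\le5L\rho^\theta(\nu+m\rho^2).$$

Hence (S) holds with $K=5L/\kappa$ and a small $r=r(\theta,L)$. Also $\Gamma\ge\kappa\nu_0$, so (2) follows.

**The hypotheses of Krylov and Priola.** Take $b^1=0$, $c^1=0$ and $\mu=0$. Condition (L) holds with $\varphi=\langle x\rangle^2$. Their sources satisfy $|g|\le G_0|c|$ and have uniformly bounded Hölder seminorms on unit balls, so they satisfy (4).

**The hypotheses of Lorenzi.** In [11] the hypotheses may fail on a null set of times. On that set we replace $A$ by $\Delta$, which does not change the solutions. Subtracting a constant from $c$ does not affect (3).

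Assume (3). The function $\nu\ge\tilde\nu$ is locally Lipschitz in $x$, and $|D\nu|\le C\nu$ almost everywhere. Thus $\log\nu$ is Lipschitz in $x$, uniformly in $t$. This gives the first line of (5) with $b^0=0$ and $c^0=0$.

Let $d_*\le d$ be the largest eigenvalue of the symmetric part of $Db$, and put

$$\mu=(L_3+1)\nu-d_*\ \ge\ \nu+L_1R+L_2\varrho_0\varrho .$$

The second line of (5) holds for $L\ge L_3+1$. Moreover, $|D\mu|\le C(\nu+R)\le C\mu$ almost everywhere, so $\mu(t,y)\le C\mu(t,x)$ for $|y-x|\le1$. Hence $D^2b$, $D^3b$, $Dc$, $D^2c$ and $D^3c$ are bounded on $B(x,1)$ by $C\mu(t,x)$. This gives the third line.

Finally, the Lyapunov function of [11] is positive, tends to infinity, and satisfies $A\varphi\le\lambda\varphi+C$. Since $c\le0$, the function $\varphi+1$ satisfies (L). ∎

**Remark.** By (10), condition (S) also holds if $Q=Q^0+Q^1$, where $Q^0$ replaces $Q$ in the first line of (5) and

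$$\sup_B|DQ^1|\le\kappa\varepsilon\sqrt{\nu m},\qquad[D^2Q^1]_{C^\theta(B)}\le Lm.$$

Indeed, then $E_0(Q^1)\le\varepsilon\Gamma/2$ and $E_2(Q^1)\le Lm\rho^\alpha$. A balance of this type appears for smooth coefficients in [1], with a different explicit constant. We do not claim to recover that constant, or to treat systems.

## 7. Proof of Theorem 3

Subtracting a constant from $b$ changes neither $\Gamma$ nor $\mathcal E$. So Theorem 1 gives 1⇒2, and 2⇒3 is immediate.

Assume statement 3. In this section, constants may depend on $N$, $\theta$, $\|Q\|_{C_b^\theta}$ and the constant in statement 3, but not on $x$ or $h$. Fix $f_0,\dots,f_N\in C_c^\infty$ equal to $1,y_1,\dots,y_N$ on the unit ball.

### Step 1: a necessary inequality

Without using (D), we show that for all $x$ and all sufficiently small $\rho=|h|$,

$$\mathcal E\le C\rho^\theta\big(1+\rho\,\omega(x,\rho)+\rho^2|c(x)|\big).\tag{11}$$

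Translate so that $x=0$. Put $B=\overline{B(0,\rho)}$, $a=b(0)$, $\omega=\omega(0,\rho)$, $k=\sup_B|c|$, and

$$\tau=\frac{\sigma\rho}{1+\omega+\rho k},$$

where $\sigma\in(0,\frac12]$ will be chosen below.

Let $u_j$ be a solution for $A_a$ with initial value $f_j$ and $\sup_t\|u_j(t)\|_{2+\theta}\le C$. On $B$ we have $|\partial_tu_j|\le C(1+\omega)+k|u_j|$. Hence $X_j=\sup_{[0,\tau]\times B}|u_j-f_j|$ satisfies

$$X_j\le C\sigma\rho+\sigma\big(X_j+\sup\nolimits_B|f_j|\big).$$

It follows that

$$X_0\le C\sigma,\qquad X_j\le C\sigma\rho\quad(j\ge1).\tag{12}$$

Set $U_j=\tau^{-1}\int_0^\tau u_j\,dt$ and $Z_j=u_j(\tau)-f_j$. These functions are bounded in $C_b^{2+\theta}$, and

$$\langle b-a,DU_j\rangle+cU_j=\tau^{-1}Z_j-\operatorname{Tr}(QD^2U_j),\qquad0\le j\le N.\tag{13}$$

We solve this system for $b$ and $c$.

For small $\sigma$, (12) gives $U_0\ge\frac12$ on $B$. The map $V=(U_1,\dots,U_N)/U_0$ is then bounded in $C^{2+\theta}(B)$, and $|V(y)-y|\le C\sigma\rho$ on $B$. Taylor's formula yields $|DV-I|\le C(\sigma+\rho)$ on $B$. Fix $\sigma$, and restrict $\rho$, so that this is at most $\frac12$. Then $J=(DV)^{-1}$ is bounded in $C^{1+\theta}(B)$.

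Let $Y_j=(Z_j-V_jZ_0)/U_0$ for $j\ge1$. The vector $Y$ is bounded in $C^{2+\theta}(B)$, and $|Y|\le C\rho$. Subtract $V_j$ times equation $0$ of (13) from equation $j$, solve for $b-a$, and substitute into equation $0$. On $B$ this gives

$$b-a=\tau^{-1}JY+R_1,\qquad c=\tau^{-1}\,\frac{Z_0-\langle JY,DU_0\rangle}{U_0}+R_2,$$

where $R_1,R_2$ are bounded in $C^\theta(B)$.

In both formulas, $Y$ is multiplied by a factor bounded in $C^{1+\theta}(B)$. Replace that factor by its first-order Taylor polynomial at $0$. Since $|Y|\le C\rho$, the product changes by $O(\rho^\alpha)$. Thus each of $b$ and $c$ has the form

$$\tau^{-1}\Psi+\text{constant}+O(\rho^\theta+\tau^{-1}\rho^\alpha)\quad\text{on }B,$$

with $\Psi$ bounded in $C^{2+\theta}(B)$. Since also $E_2(Q)\le C\rho^\theta$, we conclude that

$$\mathcal E\le C(\rho^\theta+\tau^{-1}\rho^\alpha),\qquad\operatorname{osc}_Bc\le C(1+\rho/\tau)\le C(1+\omega+\rho k).$$

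For small $\rho$, the second inequality gives $k\le2|c(0)|+C(1+\omega)$. Therefore $\rho^2/\tau\le C(1+\rho\omega+\rho^2|c(0)|)$, and (11) follows.

### Step 2: conclusion under (D)

For small $\rho$, condition (D) gives

$$\Gamma\ge\tfrac12\gamma\nu_0+\delta\rho\,\omega(x,\rho)+\rho^2|c(x)| .$$

Together with (11) and $E_0(Q)\le C\rho^\theta$, this proves statement 1.

### Step 3: the case $N=1$, $c=0$

We show that statement 3 implies (D). Again translate so that $x=0$, and put

$$a=\frac{b(\rho)+b(-\rho)}2,\qquad\beta=\frac{b(\rho)-b(-\rho)}{2\rho}.$$

By continuity, $a\in b(\mathbb R)$. Let $u$ be a solution for $A_a$ with initial value $f_1$, as in statement 3, and set

$$w(t)=\frac{u(t,\rho)-u(t,-\rho)}{2\rho}.$$

Then $w(0)=1$, $|w|\le C$ and $|u_x(t,\pm\rho)-w(t)|\le C\rho$. If $\beta>0$, the equation gives

$$w'=\frac{(Qu_{xx})(t,\rho)-(Qu_{xx})(t,-\rho)}{2\rho}+\beta\,\frac{u_x(t,\rho)+u_x(t,-\rho)}2\ge\beta(w-C\rho)-C\rho^{\theta-1}.$$

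If $C\rho\le\frac14$ and $\beta\ge4C\rho^{\theta-1}$, then $w'\ge\beta(w-\frac12)$. Hence $\frac12e^\beta\le w(1)\le C$. In all cases, therefore, $\beta\le C'\rho^{\theta-1}$ for small $\rho$.

Thus there are $L,r_1>0$ such that $b(z)-b(y)\le L$ whenever $0\le z-y\le2r_1$. For $\rho\le r_1$ this implies

$$\omega(x,\rho)\le b(x-\rho)-b(x+\rho)+2L,$$

which is (D). Step 2 completes the proof. ∎

## 8. Two consequences of the characterization

**A growth barrier.** By Theorem 3 and Lemma 9, if $\Delta+c(x)$ satisfies (2) with $c\le0$, then $c$ grows at most exponentially. In particular, (2) fails for $\Delta-e^{|x|^2}$. By Theorem 2, it holds for $\Delta-e^{k\langle x\rangle}$ for every $k>0$.

**An exact threshold.** On $\mathbb R$, let $A=\partial_x^2+b\,\partial_x$ with

$$b(x)=-\langle x\rangle^\ell x+\langle x\rangle^p\sin\big(\langle x\rangle^{1+q}\big),\qquad\ell,q>0,\quad p\in\mathbb R .$$

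*The equivalent statements of Theorem 3 hold if and only if*

$$p\le\max\{-q\theta,\ \ell-q(2+\theta)\}.\tag{14}$$

To prove sufficiency, note that the $j$th derivative of the oscillating term is $O(\langle x\rangle^{p+jq})$. If $p\le-q\theta$, that term belongs to $C_b^\theta$, and we take it as $b^0$. If $p\le\ell-q\alpha$, we take $b^1=b$. In both cases (5) holds with $\mu=\frac12\langle x\rangle^\ell$.

To prove necessity, let $x\to+\infty$ and $h=10x^{-q}$. The segment $[x-h,x+h]$ contains four consecutive extrema of the sine. A quadratic cannot change sign three times, so

$$E_2(b)\ge\tfrac12x^p-Cx^\ell h^3.$$

Also $\Gamma\le C(1+x^\ell h^2+x^ph)$. Hence (S) forces $x^p\le C(h^\theta+x^\ell h^\alpha)$ for large $x$, which is (14).

For this family, [9] does not apply, and Lorenzi's condition (3) requires the strictly stronger inequality $p\le\ell-3q$.

## References

1. L. Angiuli, S. Ferrari, L. Lorenzi, *Regularity results for elliptic and parabolic systems of partial differential equations*, arXiv:2412.21014.
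2. M. Bertoldi, L. Lorenzi, *Estimates of the derivatives for parabolic operators with unbounded coefficients*, Trans. Amer. Math. Soc. 357 (2005), 2627–2664.
3. A. Brandt, *Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle*, Israel J. Math. 7 (1969), 254–262.
4. P. Cannarsa, G. Da Prato, *Infinite-dimensional elliptic equations with Hölder-continuous coefficients*, Adv. Differential Equations 1 (1996), 425–452.
5. S. Cerrai, *Second Order PDE's in Finite and Infinite Dimension*, Lecture Notes in Math. 1762, Springer, 2001.
6. H. Ishii, P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990), 26–78.
7. A. Palczewski, *Partial Schauder estimates for unbounded solutions of the Kolmogorov equation*, arXiv:2306.12112.
8. N. V. Krylov, *Lectures on Elliptic and Parabolic Equations in Hölder Spaces*, Amer. Math. Soc., 1996.
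9. N. V. Krylov, E. Priola, *Elliptic and parabolic second-order PDEs with growing coefficients*, Comm. Partial Differential Equations 35 (2010), 1–22; arXiv:0806.3100.
10. N. V. Krylov, E. Priola, *Poisson stochastic process and basic Schauder and Sobolev estimates in the theory of parabolic equations*, arXiv:1607.00957.
11. L. Lorenzi, *Optimal Hölder regularity for nonautonomous Kolmogorov equations*, Discrete Contin. Dyn. Syst. Ser. S 4 (2011), 169–191; arXiv:0911.1548.
12. A. Lunardi, *Schauder theorems for linear elliptic and parabolic problems with unbounded coefficients in $\mathbb R^n$*, Studia Math. 128 (1998), 171–198.
13. A. Porretta, E. Priola, *Global Lipschitz regularizing effects for linear and nonlinear parabolic equations*, J. Math. Pures Appl. 100 (2013), 633–686.
14. E. Priola, F.-Y. Wang, *Gradient estimates for diffusion semigroups with singular coefficients*, J. Funct. Anal. 236 (2006), 244–264.
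15. N. S. Trudinger, *A new approach to the Schauder estimates for linear elliptic equations*, Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986), 52–59.
16. P. Xia, L. Xie, X. Zhang, *Derivative estimates for SDEs with singular and unbounded coefficients*, arXiv:2604.00685.
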